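\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\wti}{\widetilde}
\newcommand{\cut}{\backslash\!\backslash}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}\ }
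\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}

\title[A uniform gap for the leading coefficient]{A uniform gap for the leading coefficient of the $L^2$-Alexander torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that each hyperbolic component of the guts of a cohomology class multiplies the leading coefficient of the $L^2$-Alexander torsion by at least a universal constant $\kappa>1$. This strengthens the lower bound of Ben Aribi, Friedl and Herrmann. In particular no leading coefficient of any $3$-manifold lies in the interval $(1,\kappa)$.
\end{abstract}

\maketitle

\section{Introduction}

Apart from covering spaces, all manifolds below are compact and oriented. The letter $N$ always stands for a connected irreducible $3$-manifold with empty or toroidal boundary and infinite fundamental group.

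\subsection{Introduction to the leading coefficient}
Dubois, Friedl and L\"uck \cite{DFL} associate to $N$ and $\phi\in H^1(N;\R)$ a function $\tau^{(2)}(N,\phi)$ on $\R_{>0}$, the $L^2$-Alexander torsion. Liu \cite{Liu} proved that at infinity it is asymptotic to a monomial $C(N,\phi)\,t^{a}$. The number $C(N,\phi)$ is the \emph{leading coefficient}. We compare it with
\[ A(N,\phi):=\prod_{\phi|_M=0}e^{\vol(M)/6\pi},\]
where $M$ runs over the JSJ-components of $N$ on which $\phi$ vanishes. The next theorem collects the earlier results.

\begin{theorem}\label{thm:known}
Let $\phi\in H^1(N;\Z)$ be dual to a Thurston norm minimizing surface $\Sigma$.
\begin{enumerate}
\item We have $A(N,\phi)\leqslant C(N,\phi)\leqslant\tau^{(2)}(N\cut\Sigma,\Sigma_-)$. The first two terms are multiplicative over the JSJ-components, and they agree if $N$ is Seifert fibered or $\phi=0$.
\item The second inequality is an equality. Moreover $C(N,\cdot)$ is constant on every open Thurston cone.
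\item For the $n$-chain link and a suitable $\phi$ we have $C(N,\phi)^2=(n-1)^{n-1}/n^{n-2}$. In particular the first inequality can be strict.
\end{enumerate}
\end{theorem}

The inequalities in (1) are the main theorem of Ben Aribi, Friedl and Herrmann \cite{BFH}. Statement (2) is due to Duan \cite{Duan1}, who deduced that $C(N,\phi)$ is the relative $L^2$-torsion of the guts of $\phi$. Statement (3) is also due to Duan \cite{Duan2}, and it rests on a determinant computed by Ben Aribi \cite{BA}. Together (2) and (3) settle \cite[Conjecture~1.7]{BFH}.

\subsection{The main results}
The upper bound is thus understood, and we turn to the lower bound.

\begin{question}
When is $C(N,\phi)$ larger than $A(N,\phi)$, and how small can the ratio then be?
\end{question}

The answer uses the following terms.
\begin{enumerate}
\item Cut a taut sutured manifold along a maximal family of non-parallel horizontal surfaces, then along a maximal family of product annuli and discs, and discard the products. What remains are the (horizontally prime) \emph{guts} of Agol and Zhang \cite{AZ}.
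\item A connected taut sutured manifold is \emph{acylindrical} if it has negative Euler characteristic and its double along $R_+\cup R_-$ is hyperbolic.
\item Cut each hyperbolic JSJ-component of $N$ on which $\phi\ne0$ along a norm minimizing surface dual to $\phi$, with coherently oriented boundary. We write $h(N,\phi)$ for the total number of gut components of negative Euler characteristic. These are the \emph{hyperbolic} gut components: they are acylindrical by Lemma~\ref{lem:guts}.
\end{enumerate}
Our results hold for all choices made in these constructions.

\begin{theorem}\label{thm:main}
There is a constant $\kappa>1$ such that for every $N$ and every $\phi\in H^1(N;\Z)$
\[ \kappa^{\,h(N,\phi)}\cdot A(N,\phi)\ \leqslant\ C(N,\phi).\]
If $h(N,\phi)=0$, then equality holds.
\end{theorem}

The constant depends on nothing: we assume no bound on the volume, the Thurston norm or the topology of the guts. Volumes of hyperbolic $3$-manifolds are bounded away from zero, and every open Thurston cone contains an integral class. So after decreasing $\kappa$ we obtain the following.

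\begin{corollary}
For every $N$ and every $\phi\in H^1(N;\R)$, either $C(N,\phi)=1$ or $C(N,\phi)\geqslant\kappa$.
\end{corollary}

We deduce Theorem~\ref{thm:main} from a statement on sutured manifolds.

\begin{theorem}\label{thm:sutured}
There is a constant $\kappa>1$ such that $\tau^{(2)}(M,R_-)\geqslant\kappa$ for every acylindrical sutured manifold $M$.
\end{theorem}

For closed hyperbolic manifolds such a gap comes from the Margulis lemma, since there the torsion is given by the volume. Our argument is arithmetic. We reduce to a manifold whose Alexander module over Linnell's skew field is irreducible, say of dimension $w$. We then twist the coefficients on $O(w)$ consecutive fundamental domains of an infinite cyclic cover. If the torsion were close to $1$, transport through this stretch would be almost integral and almost unitary. This forces two projections almost to commute, whereas irreducibility makes their commutator large.

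The proof gives a very small $\kappa$, and we do not determine the best one. We expect that chain links are extremal.

\begin{conjecture}\label{conj}
If $M$ is acylindrical and $g=1-\chi(M)$, then $\tau^{(2)}(M,R_-)^2\geqslant g^g/(g+1)^{g-1}$. In particular Theorem~\ref{thm:sutured} holds with $\kappa=2/\sqrt3$.
\end{conjecture}

\subsection{Related ideas}
Proposition~\ref{prop:matrix} is a height gap in the spirit of Breuillard \cite{Br}, but uniform in the dimension. Its proof combines a capacity estimate in the style of Gurvits \cite{Gu} with an auxiliary polynomial as in Zagier's work \cite{Za}. The presentation in Section~\ref{sec:markov} is an algebraic form of the Handel--Miller Markov partition \cite{CCF}. Section~\ref{sec:fibers} makes quantitative a cut-and-paste argument of Juh\'asz \cite{Ju} and Agol--Zhang \cite{AZ}. Lemma~\ref{lem:average} is modelled on the averaging of almost invariant subspaces in \cite{BL}.

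\subsection*{Organization}
Section~\ref{sec:prel} contains preliminaries and Section~\ref{sec:matrix} the arithmetic estimate. In Section~\ref{sec:simple} we reduce to irreducible Alexander modules. In Section~\ref{sec:fibers} we find surfaces of controlled size, and in Section~\ref{sec:transport} we construct the commutator. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:examples} discusses their sharpness.

\section{Preliminaries}\label{sec:prel}

We refer to \cite{Lu} for $L^2$-invariants and to \cite{AFW} for standard facts on $3$-manifold groups.

\subsection{Sutured manifolds}
We use the sutured manifolds $(M,R_+,R_-,\gamma)$ of Gabai \cite{Ga}, where $\gamma$ consists of annuli and tori. Tautness includes that $R_\pm$ is incompressible and has no sphere, disc or torus components. A \emph{horizontal surface} has the sutures as its boundary and cuts $M$ into two taut sutured manifolds, containing $R_-$ and $R_+$ respectively. If one of the two is always a product, then $M$ is \emph{horizontally prime}.

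We write $\tau(M)=\tau^{(2)}(M,R_-)$. It is multiplicative under cutting along horizontal surfaces, product annuli and product discs. If $M$ is connected, $R_\pm\ne\emptyset$ and $\chi(M,R_-)=0$, then $M$ is built from $R_-$ with equally many $1$- and $2$-handles. The chain complex of the pair is then given by a square matrix $J$ over $\Z[\pi_1M]$, and in the taut case $\tau(M)$ is the Fuglede--Kadison determinant of $J$. Over a residually finite group, integral matrices have determinant at least $1$ \cite[Chapter~13]{Lu}. Hence $\tau(M)\geqslant1$, and chain homotopy equivalences over $\Z[\pi_1M]$ preserve $L^2$-torsion.

\begin{lemma}\label{lem:taut}
Let $M$ be a connected irreducible sutured manifold whose boundary contains no torus. Suppose that $R_-$ is non-empty and incompressible, without discs or spheres. Then $M$ is taut if and only if $(M,R_-)$ is $L^2$-acyclic.
\end{lemma}

\begin{proof}
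Herrmann \cite[Theorem~1.1]{He} proves this when $R_+$ is also incompressible, and he allows toral sutures. Suppose that $(M,R_-)$ is $L^2$-acyclic. Cutting along a compressing disc for $R_+$ would give a pair of Euler characteristic $1$ whose $L^2$-Betti numbers vanish in degrees $0$ and $2$. So there is no such disc.
\end{proof}

\begin{lemma}\label{lem:guts}
Let $M$ be connected, taut and horizontally prime, and suppose that every incompressible torus is parallel to a toral suture. Then each gut component of negative Euler characteristic is acylindrical.
\end{lemma}

\begin{proof}
Suppose that an incompressible annulus, not parallel into $R_-$, joins $R_-$ to itself or to a toral suture. Take a regular neighborhood of $R_-$, the annulus and that suture. Add the solid tori and the collars of toral sutures which are cut off by tori in its frontier. The result $M'$ is not a product, and its frontier is horizontal, so $M\cong M'$. But $M'$ is obtained from a product by attaching pieces of Euler characteristic zero along product annuli. In this case there is nothing to prove. The same applies to $R_+$.

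Otherwise every essential annulus in a gut component $\Gamma$ is a product annulus, and hence parallel to a suture. So the double of $\Gamma$ is irreducible and atoroidal. If $\chi(\Gamma)<0$, it is not Seifert fibered, as $\Gamma$ is not a product. Thus it is hyperbolic.
\end{proof}

\subsection{Alexander modules}
Let $M$ be connected and taut with $\chi(M)<0$, and suppose that $G=\pi_1M$ is word-hyperbolic. Then $G$ is virtually special and its finitely generated subgroups are quasiconvex. Every subgroup $K$ has a Linnell skew field $\DD(K)\supset\Q K$, and $\DD(K)\otimes\overline\Q$ is again a skew field \cite{Sc}. If $K_0\lhd K$ has virtually abelian quotient, then $\DD(K)$ is the Ore localization of the crossed product $\DD(K_0)*K/K_0$. If $K$ lies in a right-angled Artin group, then $\DD(K)$ embeds in the Malcev--Neumann series $\Q((K))$, compatibly with subgroups \cite{Hu}.

Let $\wti M$ be the universal cover. We call the components of the preimage $\wti R_-$ of $R_-$ \emph{planes}, and we write $\PP$ for the set of planes. The chain complex of $(\wti M,\wti R_-)$ is a free resolution of
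\[ Q=Q(M):=H_1(\wti M,\wti R_-;\Q)=\ker(\Q[\PP]\to\Q).\]
This module vanishes only if $M$ is a product. An \emph{arc} is an element $[P]-[P']$ of $Q$.

For an epimorphism $\phi\colon G\to\Z$ with kernel $K$ we put $\VV_\phi=\DD(K)\otimes_{\Q K}Q$. This is a $\DD(K)$-vector space with a semilinear $G$-action. Its dimension $w(\phi)$ is the width, that is top minus bottom degree in $z$, of the Dieudonn\'e determinant of $J$ twisted by $z^\phi$. The function $w$ extends to an even, homogeneous, piecewise linear function on $H^1(M;\R)$, and it is multiplicative in finite covers \cite{FL}.

\subsection{Specialization}
The next lemma transfers linear algebra over $\DD(G)$ to linear algebra over $\Q$, with no error term.

\begin{lemma}\label{lem:special}
There is a sequence of integral representations $E_\nu$ of $G$ with finite image and with the following properties.
\begin{enumerate}
\item Each $g\ne1$ has trace zero on $E_\nu$ for large $\nu$.
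\item The map from $\Q G$ to $\prod_\nu\End(E_\nu\otimes\Q)\big/\bigoplus_\nu\End(E_\nu\otimes\Q)$ extends to $\DD(G)$. Thus any finite diagram of finite-dimensional $\DD(G)$-spaces specializes for large $\nu$, and all dimensions and ranks get multiplied by $\dim E_\nu$.
\item Let $V$ be such a space, let $L_i\subset V^{q_i}$ be finitely many subspaces and let $c_i\in\Q_{>0}$. Suppose that $\sum_i c_i\dim(L_i\cap I^{q_i})\leqslant\dim I$ for all subspaces $I\subset V$, with equality for $I=V$. Then for large $\nu$ the same holds for all subspaces of the specialization of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be free of rank two. Enumerate the square matrices over $\Q[G\times F]$ that are invertible over $\DD(G\times F)$. The group $G\times F$ is virtually RFRS. So by Kielak \cite[Theorem~5.2]{Ki} the first $\nu$ matrices become invertible over a Novikov ring of some subgroup of finite index. We may shrink this subgroup to $G_\nu\times F_\nu$, where the $G_\nu$ are special, normal, nested and intersect trivially. The abelianized determinants are then non-zero. Hence the matrices are invertible on $\Ind\sigma\otimes\Ind\sigma'$ for some characters $\sigma$ of $G_\nu$ and $\sigma'$ of $F_\nu$ of finite order. Let $E_\nu$ be an integral form of the sum of the Galois conjugates of $\Ind\sigma$. Then (1) holds.

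By \cite[Corollary~1.3]{JZ} the skew field $\DD(G_\nu)$ is universal, so the normalized rank on $E_\nu$ of a matrix over $\Q G$ is at most its rank over $\DD(G)$. By construction the two agree for large $\nu$. Every rational expression in $\Q G$ is a Schur complement of a matrix over $\Q G$. If it vanishes in $\DD(G)$, the equality of ranks shows that it vanishes on $E_\nu$ for large $\nu$. This gives (2).

For (3) let $m$ be a common denominator of the $c_i$. Consider the maps $f_j\colon\bigoplus_i L_i^{mc_i}\to V^m$ which send one summand to one summand by a coordinate projection. Source and target have the same dimension, and the inequality says exactly that $\dim\sum_jf_j(X)\geqslant\dim X$ for all subspaces $X$. Let the $x_j$ freely generate a subgroup of $F$. By \cite[Corollary~6.3.6]{Co} the linear matrix $\sum f_jx_j$ is full over $\DD(G)\langle x_j\rangle$. By \cite{Le,Hu} it is invertible over $\DD(G\times F)$. It is a Schur complement of one of our matrices. So for large $\nu$ it is invertible on each conjugate of $\Ind\sigma$, with suitable matrices substituted for the $x_j$. This gives the inequality for each conjugate, and hence for their sum.
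\end{proof}

\section{A gap for matrices}\label{sec:matrix}

A \emph{fraction} for an invertible rational matrix is a way of writing it as $\beta^{-1}\alpha$ with $\alpha$ and $\beta$ integral. For an automorphism $T$ and a subspace $I$ we put $\delta(T,I)=\dim I-\dim(I\cap TI)$.

\begin{proposition}\label{prop:matrix}
There is an $\epsilon_0>0$ with the following property. Let $T_1,\dots,T_n\in\GL(\Q^d)$ and $\Phi\in\GL(\Q^d\otimes\Q^q)$ be given with fractions, and let $\Pi,\Pi'$ be coordinate projections of $\Q^q$. Let $\epsilon>0$ and assume the following.
\begin{enumerate}
\item The commutator $Z=[\Pi,\Phi^{-1}\Pi'\Phi]$ has rank at least $dq/16$.
\item For $L=\ker Z$, for $L=\im Z$ and for all subspaces $I\subset\Q^d$ we have
\begin{equation}\label{eq:balanced}
\frac1q\dim(L\cap I^q)\leqslant\frac{\dim L}{dq}\dim I+\frac2n\sum_{j=1}^n\delta(T_j,I).
\end{equation}
\item Let $(\alpha,\beta)$ be the direct sum of $n$ copies of the fraction for $\Phi$ and $q$ copies of the fraction for each $T_j$, acting on $\Q^d\otimes\Q^{2nq}$. For all $m$ and all unitary matrices $U$ of size $2nqm$,
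\[ \bigl|\det\bigl(\beta\otimes1_m-(\alpha\otimes1_m)(1_d\otimes U)\bigr)\bigr|\leqslant e^{\epsilon\cdot2nqdm}.\]
\end{enumerate}
Then $\epsilon\geqslant\epsilon_0$.
\end{proposition}

\begin{proof}
We assume that $\epsilon$ is small. All implied constants are absolute.

\step{1}{An almost invariant inner product.}
Put $\Psi=\beta^{-1}\alpha$ and $p=2nqd$. Let $\zeta$ be the action of $\Psi$ on the exterior algebra. Its squared Hilbert--Schmidt norm is $\det(1+\Psi^*\Psi)$. The group $\GL_d(\C)$ acts by conjugation, and by \cite{FW}
\[ \inf_g\|g\zeta\|=\limsup_{m\to\infty}\|\zeta_m\|^{1/m},\]
where $\zeta_m$ is the orthogonal projection of $\zeta^{\otimes m}$ to the invariants.

Here $\zeta^{\otimes m}$ is the action of $\Psi\otimes1_m$ on $\Lambda(\C^d\otimes\C^{2nqm})$. By skew Howe duality \cite{Ho} this space is $\bigoplus_\lambda X_\lambda\otimes X'_\lambda$, with pairwise distinct irreducible representations on either side. Thus $\zeta_m=\bigoplus1\otimes\eta_\lambda$, and
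\[ \det\bigl(1+(\Psi\otimes1)(1\otimes U)\bigr)=\sum_\lambda\dim X_\lambda\cdot\tr\bigl(\eta_\lambda\,U|_{X'_\lambda}\bigr).\]
By Schur orthogonality the mean square of this function is
\[ \sum_\lambda\frac{(\dim X_\lambda)^2}{\dim X'_\lambda}\|\eta_\lambda\|^2\geqslant2^{-pm}\|\zeta_m\|^2.\]
So (3) gives $\inf\det(\beta)^2\det(1+\Psi^*\Psi)\leqslant2^pe^{2\epsilon p}$, where the infimum is over Hermitian inner products on $\C^d$.

For a fraction of size $p$ with singular values $s_i$ we put
\[ \Delta=\log|\det\alpha\det\beta|+\sum_i\log\cosh\log s_i,\quad\text{so that}\quad\det(\beta)^2\prod_i(1+s_i^2)=2^pe^\Delta.\]
Both terms of $\Delta$ are non-negative and additive. Hence we can fix an inner product with
\begin{equation}\label{eq:Delta}
\Delta(\Phi)\leqslant6\epsilon dq\quad\text{and}\quad\frac1n\sum_j\Delta(T_j)\leqslant6\epsilon d.
\end{equation}
We scale it so that $\Z^d$ has covolume $1$.

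\step{2}{The commutator is small.}
Put $\|a\|_{\log}=\tr\log(1+|a|)$. This is subadditive under sums and under products. Multiplying by an operator of norm at most $c$, where $c\geqslant1$, increases it by a factor of at most $c$. Moreover $\log|\det(1+a)|\leqslant\|a\|_{\log}$. See for example \cite{DSZ}.

Let $\Phi_0$ be the unitary part of $\Phi$ and let $Z_0=[\Pi,\Phi_0^{-1}\Pi'\Phi_0]$. By \eqref{eq:Delta} and convexity,
\[ \|\Phi^{\pm1}-\Phi_0^{\pm1}\|_{\log}\leqslant\sum_i|\log s_i|=O(\epsilon^{1/2})dq.\]
So the same bound holds for $Z-Z_0$ and for $Z^2-Z_0^2$. As a commutator of orthogonal projections, $Z_0$ is skew-Hermitian with singular values $\sigma_i\leqslant\frac12$.

Let $b\leqslant e^{6\epsilon dq}$ be the integer $|\det\alpha\det\beta|$ for the fraction of $\Phi$. All minors of $Z$ lie in $b^{-2}\Z$. The polynomial $\det(1+(2+x)Z^2)$ is non-zero and has coefficients in $b^{-4}\Z$. So it has modulus at least $b^{-4}$ at some $x$ with $|x|=1$. There $\frac14\leqslant|1-(2+x)\sigma_i^2|\leqslant1-\sigma_i^2$. Factoring out $1+(2+x)Z_0^2$ we get
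\[ -24\epsilon dq\leqslant-\sum_i\sigma_i^2+12\|Z^2-Z_0^2\|_{\log}.\]
Hence $\sum\sigma_i^2=O(\epsilon^{1/2})dq$ and $\|Z\|_{\log}=O(\epsilon^{1/4})dq$. Let $r$ be the rank of $Z$. Since $\log s\leqslant-48+e^{48}\log(1+s)$, assumption (1) yields
\begin{equation}\label{eq:small}
\log\|\Lambda^rZ\|\leqslant\bigl(-3+O(\epsilon^{1/4})\bigr)dq.
\end{equation}

\step{3}{The commutator is not small.}
For a rational subspace $L$ let $\deg L$ be minus the logarithm of the covolume of its integral points. Let $I_1\subset I_2\subset\cdots$ be the Harder--Narasimhan filtration of the lattice $\Z^d$, with slopes $\mu_1>\mu_2>\cdots$, see \cite{Gr}. We filter a subspace $L\subset(\Q^d)^k$ by the $I_i^k$. Semistability of the graded pieces and summation by parts give
\begin{equation}\label{eq:slopes}
\deg L\leqslant\sum_i(\mu_i-\mu_{i+1})\Bigl(\dim(L\cap I_i^k)-\frac{\dim L}d\dim I_i\Bigr).
\end{equation}
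The graph of $T_j$ has squared covolume at most $2^de^{\Delta(T_j)}$. For this subspace \eqref{eq:slopes} therefore gives
\[ \sum_i(\mu_i-\mu_{i+1})\,\delta(T_j,I_i)\leqslant\tfrac12\bigl(d\log2+\Delta(T_j)\bigr).\]
Together with \eqref{eq:balanced}, \eqref{eq:Delta} and \eqref{eq:slopes} this shows that $\ker Z$ and $\im Z$ have degree at most $(\log2+6\epsilon)dq\leqslant dq$. The operator $\Lambda^rZ$ has rank one and entries in $b^{-2}\Z$. Hence
\[ \log\|\Lambda^rZ\|\geqslant-2\log b-\deg\ker Z-\deg\im Z\geqslant-(2+12\epsilon)dq.\]
For small $\epsilon$ this contradicts \eqref{eq:small}.
\end{proof}

\section{Simple sutured manifolds}\label{sec:simple}

\begin{definition}
A connected taut sutured manifold $M$ with $R_-\ne\emptyset$ is \emph{malnormal} if it is not a product, $G=\pi_1M$ is word-hyperbolic and no non-trivial element of $G$ stabilizes two planes. This excludes solid tori, so $\chi(M)<0$.

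A finitely generated submodule $Q_1\subset Q$ is \emph{admissible} if it is spanned by arcs and $Q/Q_1$ is $L^2$-acyclic of projective dimension at most one. A malnormal $M$ is \emph{simple} if only $0$ and $Q$ are admissible.
\end{definition}

\subsection{A Markov presentation}\label{sec:markov}
Let $M$ be malnormal. By Agol \cite[Theorem~6.1]{Ag}, see also \cite[Section~3]{He}, some finite cover has a decomposing surface whose complement is a product. Let $H\subset G$ be the group of this cover, which we take to be special, and let $\psi\colon H\to\Z$ be the dual class.

We call the components of the preimage of the surface in $\wti M$ \emph{walls}. They are the edges of a tree, and each has a level in $\Z$. The part of $\wti M$ between the levels $n$ and $n+1$ deformation retracts onto its intersection with $\wti R_-$ and the walls of level $n$. An \emph{upper region} is a component $X$ of the part above some level. We write $e\in\partial X$ for the walls in its frontier. A point is \emph{under} $e$ if $e$ separates it from $X$. No point is under two walls of $\partial X$.

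Let $Q_X$ be spanned by the arcs between planes that meet $X$, and define $Q_e$ in the same way. Then
\begin{equation}\label{eq:components}
Q_X=\bigoplus_{e\in\partial X}Q_e.
\end{equation}
Indeed, $H_1(X,X\cap\wti R_-)=\bigoplus_e H_1(e,e\cap\wti R_-)$. If a sum $\sum x_e$ vanishes in $Q$, it vanishes in the homology of some larger upper region. There $x_e$ is carried by walls under $e$, so each $x_e$ vanishes.

We call the summands $x_e$ of $x\in Q_X$ its \emph{components}. By \eqref{eq:components} the incidence graph of the planes meeting $X$ and the walls of $\partial X$ meeting them is a tree. The map $x\mapsto x_e$ is induced by the retraction of this tree onto the neighbors of $e$. So the non-zero components of an arc are consecutive arcs.

Quasiconvex subgroups have finite height \cite{GMRS}. Hence there is an $l$ such that walls whose levels differ by at least $l$ have trivial common stabilizer. We increase $l$ and shrink $H$ so that $\psi(H)=l\Z$. Let $e$ be a wall of level $n\in l\Z$, and let $e'$ be a wall of level $n-l$ in the frontier of the upper region that contains $e$. Let $\MM_{e,e'}$ be the image of $Q_e$ in $Q_{e'}$. Over the stabilizer of $e$ the module $Q_e$ is generated by finitely many arcs. So $\MM_{e,e'}$ is spanned by the arcs on a finite set of planes, and it is non-zero for only finitely many $H$-orbits of pairs. Thus $\MM=\bigoplus\MM_{e,e'}$ is a finitely generated free $\Q H$-module. Taking components $l$ levels further down defines an endomorphism $\Theta$ of $\MM$, and $Q$ is the direct limit along $\Theta$. We obtain a resolution
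\begin{equation}\label{eq:markov}
0\to\MM\xrightarrow{1-\Theta}\MM\to Q\to0.
\end{equation}
All of this also holds over $\Z$.

A $G$-invariant equivalence relation on $\PP$ gives a submodule $Q_\sim$, spanned by the arcs with equivalent ends. We call the relation \emph{closed} if all components of such arcs lie in $Q_\sim$. A closed relation is determined by the arcs of $\MM$ that it contains, so there are only finitely many.

\begin{lemma}\label{lem:closed}
The admissible submodules are exactly the $Q_\sim$ for closed relations.
\end{lemma}

\begin{proof}
If $\sim$ is closed, its arcs span a $\Theta$-invariant free summand $\MM_\sim$ of $\MM$ with free quotient. So $1-\Theta$ is block triangular, and its diagonal blocks resolve $Q_\sim$ and $Q/Q_\sim$. Both are invertible over $\DD(H)$, since $\Theta$ lowers levels. Hence $Q_\sim$ is admissible.

Conversely let $Q_1$ be admissible, and let $0\to P_1\xrightarrow{j}P_0\to Q/Q_1\to0$ be a finitely generated projective resolution. Lift the projection to maps $y\colon\MM\to P_1$ and $y'\colon\MM\to P_0$ with $y'(1-\Theta)=jy$. The Novikov completion of $\Q H$ in the direction $\psi\to-\infty$ lies in a skew field containing $\DD(H)$, so $j$ stays injective over it. There $y'=jy(1-\Theta)^{-1}$. We embed $P_1$ as a summand of a free module. Then for $x\in\MM$
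\begin{equation}\label{eq:series}
[x]\in Q_1\quad\Longleftrightarrow\quad\sum_{i\geqslant0}y\,\Theta^ix\ \text{ has finite support.}
\end{equation}
Fix a base point in $\wti M$. All but finitely many group elements in the series of a component $x_e$ move it to a point under $e$. So only finitely many terms can cancel between different components. Therefore $Q_1$ contains the components of its elements.
\end{proof}

\subsection{Reduction to a standard form}
We call a simple sutured manifold \emph{standard} if it has the form $\Gamma\cup(B\times[0,1])$. Here $\Gamma$ is acylindrical, $B$ is obtained from $R_-(\Gamma)$ by adding one handle to each component, and $\partial B\times[0,1]$ is glued to the sutures of $\Gamma$. Such a manifold has closed $R_\pm$ and retracts onto $\Gamma$. Its characteristic submanifold is $B\times[0,1]$.

\begin{proposition}\label{prop:standard}
For every malnormal $M$ there is a standard $M'$ with $\tau(M')\leqslant\tau(M)$.
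\end{proposition}

\begin{proof}
Choose a minimal closed relation other than equality. It has a single orbit of classes with more than one element. Let $\PP'$ be such a class and let $G'$ be its stabilizer. Since $Q_\sim$ is generated by finitely many arcs, $G'$ acts with finite quotient on a connected graph with vertex set $\PP'$. So $G'$ is finitely generated.

By \cite{Mc} the manifold $\wti M/G'$ has an irreducible compact core $W$ that meets the boundary in the compact surface covered by the planes of $\PP'$. We take this surface as $R_-(W)$. Then $Q_\sim=\Ind_{G'}^GQ(W)$. By the triangular form of $1-\Theta$, the pair $(W,R_-)$ is $L^2$-acyclic and
\[ \tau(W)^{[G:H]}={\det}_H(1-\Theta|_{\MM_\sim})\leqslant{\det}_H(1-\Theta)=\tau(M)^{[G:H]}.\]
By Lemma~\ref{lem:taut} the manifold $W$ is taut, and so it is malnormal. An admissible submodule of $Q(W)$ induces an admissible submodule of $Q(M)$. Hence $W$ is simple by minimality.

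A horizontal surface in $W$ gives an exact sequence $0\to\Ind Q(W^-)\to Q(W)\to\Ind Q(W^+)\to0$ whose first term is admissible. So $W$ is horizontally prime. The module $Q(W)$ is the direct sum of the modules induced from the gut components. Hence there is exactly one gut component $\Gamma$, it is simple, and $\tau(\Gamma)=\tau(W)$. It is acylindrical by Lemma~\ref{lem:guts}.

Put $M'=\Gamma\cup(B\times[0,1])$. It is malnormal, $\tau(M')=\tau(\Gamma)$ and $Q(M')=\bigoplus gQ(\Gamma)$, where $g$ runs over the cosets of $\pi_1\Gamma$. It remains to see that $M'$ is simple. We pull back the data $H,\psi$ for $\Gamma$ along the retraction and induce \eqref{eq:markov}. Then \eqref{eq:series} holds for any admissible $Q_1\ne0$ in $Q(M')$. An arc of $Q_1$ is a sum of arcs $g_ix_i$ in distinct summands. The series of $g_ix_i$ is supported in finitely many sets $g_i\,\pi_1\Gamma\,g'$. As $\pi_1\Gamma$ is malnormal in $\pi_1M'$, these supports have finite intersection for distinct $i$. So each $x_i$ lies in $Q_1$. By the last paragraph of the proof of Lemma~\ref{lem:closed}, the arcs of $Q(\Gamma)$ in $Q_1$ form a closed relation. Since $\Gamma$ is simple, $Q_1$ contains $Q(\Gamma)$ and so equals $Q(M')$.
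\end{proof}

\subsection{Irreducibility}

\begin{proposition}\label{prop:irreducible}
Let $M$ be simple and let $\phi\colon G\to\Z$ be an epimorphism. Then $\VV_\phi$ has no $G$-invariant subspace other than $0$ and $\VV_\phi$.
\end{proposition}

\begin{proof}
Let $\BB\ne0$ be an invariant subspace and let $Q'$ be its preimage in $Q$. We have to show that $Q'=Q$. Put $K=\ker\psi$ and $\VV_\psi=\DD(K)\otimes_{\Q K}Q$.

\step{1}{There is an $H$-invariant subspace $\BB'\ne0$ of $\VV_\psi$ whose preimage is $Q'$.}
This is clear if $\phi|_H$ is proportional to $\psi$. Otherwise put $K_0=K\cap\ker\phi$. Both $\VV_\phi$ and $\VV_\psi$ are Ore localizations of $Q_0=\DD(K_0)\otimes_{\Q K_0}Q$.

By \eqref{eq:markov} any quotient of $Q_0$ is an increasing union of translates of one finitely generated module over the principal ideal domain $\DD(K_0)*K/K_0$. The torsion submodules of these translates have the same finite dimension over $\DD(K_0)$, so they coincide. Thus tensoring the quotient with $\DD(K)$ has a finite-dimensional kernel.

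The preimage $\BB_0\subset Q_0$ of $\BB$ is infinite-dimensional, so it spans a subspace $\BB'\ne0$ of $\VV_\psi$. The module $Q_0/\BB_0$ lies in $\VV_\phi/\BB$, so it has no non-zero finite-dimensional submodule. Hence it embeds in $\VV_\psi/\BB'$.

\step{2}{The module $Q'$ is non-zero and contains the components of its elements.}
Let $\lambda\colon Q\to\WW=\VV_\psi/\BB'$ be the natural map.

\begin{claim}
For each upper region $X$ there are a basis of $\WW$ and a point $o\in\wti M$ with the following property. For $e\in\partial X$ and $x\in Q_e$, the coordinates of $\lambda(x)$ in $\Q((K))$ are supported on those $g$ for which $go$ is under $e$.
\end{claim}

Start with any basis and any point. The part of $\MM$ on walls of level $0$ has finitely many generators over $K$. Their coordinates lie in $\DD(K_1)$ for a finitely generated group $K_1$. The orbit $K_1o$ and the walls of these generators are connected to each other below some level $l'$. Now translate the basis and the point by an element of $H$ that moves the level $l'$ far below $X$, and replace $x$ by its components on the translated level $0$. These components lie on walls under $e$, and the claim follows.

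For $x\in Q'\cap Q_X$ the series $\lambda(x_e)$ have disjoint supports, so each $x_e$ lies in $Q'$.

Next let $b=\sum d_i\otimes x_i$ be a non-zero element of $\BB'$. Here $d_i=\sum_g d_{i,g}\,g$ lies in $\DD(K_2)$ for a finitely generated group $K_2$. Choose a $K_2$-invariant upper region $X$ with $x_i\in Q_X$. After lowering $X$ by $l$ more levels, $K_2$ acts freely on $\partial X$. So each sum
\[ b_e=\sum_{i,g}d_{i,g}\,(gx_i)_e\]
is finite. By the claim, $\lambda(b_e)$ is the part under $e$ of the series $\sum d_i\lambda(x_i)=0$. Hence $b_e\in Q'$. The same argument with $\VV_\psi$ in place of $\WW$ shows that some $b_e$ is non-zero.

\step{3}{The module $Q'$ contains a non-zero arc.}
Choose $x\ne0$ in $Q'$ whose support in $\PP$ is as small as possible, and suppose that it has at least three planes. If $x_e\ne0$, then the retraction onto the neighbors of $e$ is injective on the support. In a tree this happens for at most one $e$. So $x=x_e$, and two fixed distinct planes meet a common wall at every sufficiently low level. Walls are uniformly quasiconvex, and these walls leave every compact set. So the two planes have a common limit point, and their quasiconvex stabilizers intersect non-trivially. This contradicts malnormality.

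By Steps 2 and 3 the arcs in $Q'$ form a closed relation other than equality. Since $M$ is simple, $Q'=Q$.
\end{proof}

\section{Thick fibers}\label{sec:fibers}

In this section $M=\Gamma\cup(B\times[0,1])$ is standard and $k=-\chi(\Gamma)\geqslant1$. Then $B$ has at most $k$ components and $-\chi(M)\leqslant4k$. The number $w(\phi)$ depends only on $\phi|_\Gamma$, because $Q(M)$ is induced from $Q(\Gamma)$.

Given a primitive class $\phi$, we write $K=\ker\phi$ and $M_\infty$ for the infinite cyclic cover. We write $t$ for the deck transformation and also for a lift of it to $G$. \emph{Homology groups of subsets of $M$ and of $M_\infty$ are always taken relative to the part over $R_-$.} For $\xi\in H^1_c(M_\infty)$ let $\bar\xi\in H^1(M)$ be the sum of its translates.

\begin{proposition}\label{prop:fibers}
Every primitive class on $\Gamma$ extends to a class $\phi$ on $M$ with the following properties, where $w=w(\phi)$.
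\begin{enumerate}
\item We have $w\geqslant1$.
\item There is a surface $S$ dual to $\phi$, with level function $u$ on $M_\infty$, such that $R_\pm$ is non-empty in each component of the sutured manifold $M\cut S$. There is a function $v\colon M\to\{0,\dots,w\}$ such that for $a+b\geqslant w$ the closure $Y_{a,b}$ of $\{u\leqslant a,\ v-u\leqslant b\}$ satisfies
\[ H_*(Y_{a,b};\DD(K))\xrightarrow{\ \cong\ }H_*(M_\infty;\DD(K)).\]
\item There is an integral $1$-cocycle $\xi$, supported in the interior of $\{0\leqslant u\leqslant13w\}$, such that $\bar\xi|_\Gamma$ is not a multiple of $\phi|_\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{ladder} for $\phi$ consists of the following data.
\begin{itemize}
\item Disjoint closed surfaces $\Sigma_1,\dots,\Sigma_\ell$, and a locally constant function $v$ on their complement which is $0$ on $R_-$, is $\ell$ on $R_+$ and jumps from $j-1$ to $j$ across $\Sigma_j$.
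\item A $\pi_1$-injective surface $S$ dual to $\phi$. It consists of subsurfaces of the $\Sigma_j$, cooriented towards larger $v$, and of annuli whose interiors miss the $\Sigma_j$.
\end{itemize}
We ask that all these surfaces are glued along circles from $\pi_1$-injective pieces other than discs and spheres. Since $M$ is taut, the integers $e_j=\frac12(\chi(R_-)-\chi(\Sigma_j))$ are non-negative.

\begin{claim}
For $a+b\geqslant\ell$ the homology $H_*(Y_{a,b};\DD(K))$ is concentrated in degree one and has dimension $\sum e_j$.
\end{claim}

Every complementary region of the surfaces has non-trivial image in $\pi_1M$. So $H_0(Y_{a,b})$ and $H_3(M_\infty,Y_{a,b})$ vanish. As $J$ is injective we have $H_2(M_\infty)=0$, and hence $H_2(Y_{a,b})=0$. Away from the annuli and circles, a cell of $M$ has $a+b+1-v$ lifts in $Y_{a,b}$, where $v$ is the least adjacent value. So the relative Euler characteristic is $\sum_j\chi(\{v\leqslant j\},R_-)=-\sum e_j$. This proves the claim.

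For large $a$ and $b$ the space $H_1(Y_{a,b})$ maps onto $\VV_\phi$. The homology groups of $(Y_{a+1,b},Y_{a,b})$ and $(Y_{a,b+1},Y_{a,b})$ are those of a single slab of $u$ and of $v-u$. Therefore three conditions are equivalent: $\sum e_j=w$; both slabs are acyclic; all inclusions $Y_{a,b}\subset M_\infty$ induce isomorphisms. We then call the ladder \emph{tight}.

\step{1}{A tight ladder exists.}
Extend the given class so that $\phi$ is non-zero on each component of $B$. Represent $\phi|_{\partial M}$ by coherently oriented parallel non-separating curves on each component. There is a surface $S$ dual to $\phi$, with this boundary, which gives a taut decomposition. One takes a norm minimizing surface with this boundary after adding a large multiple of $[R_+]+[R_-]$; see \cite[Theorem~3.13]{Ga} and \cite[Theorems~2.5 and~2.6]{Sch}. In the same way choose $S'$ for $-\phi$, with boundary parallel to $\partial S$ and disjoint from it. We may assume that $S\cap S'$ consists of essential circles.

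The sum of the two level functions descends to $M$. Add $R_-$ to its sublevel sets, thicken them and push them off $R_+$. Let the $\Sigma_j$ be the frontiers. They consist of pieces of $S$, $S'$ and $R_\pm$, and $S$ is recovered from its pieces by inserting annuli. This is a ladder. Its slabs have the homology of the two taut decompositions, so it is tight.

\step{2}{Simplifying the ladder.}
We make three changes. None of them alters $\sum e_j$ or $w$.

First, a torus in some $\Sigma_j$ contains an essential circle, and $M$ is atoroidal, so it bounds a solid torus. All pieces inside this solid torus are annuli. We delete all tori from the $\Sigma_j$ and make $v$ constant across them. The surface $S$ is unchanged.

Second, put $\Sigma_0=R_-$ and $\Sigma_{\ell+1}=R_+$. If $e_j=0$, then $\Sigma_j$ is now horizontal. We saw in Proposition~\ref{prop:standard} that simple manifolds are horizontally prime. Take the last such surface with a product below it, and the next surface with $e_j=0$, which has a product above it. The part between them is a copy of $M$, and we restrict the ladder to it. Now all $e_j\geqslant1$, so
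\[ \ell\leqslant w\quad\text{and}\quad-\chi(S)\leqslant-\sum_j\chi(\Sigma_j)\leqslant(4k+2)w.\]

Third, an annulus component of $S$ is boundary parallel or isotopic to a vertical annulus in $B\times[0,1]$. Deleting it does not change $\phi|_\Gamma$. We delete all of them, except for at most one vertical annulus per component of $B$, kept so that $\phi$ remains non-zero on that component.

If $w=0$, then $S$ consists of such annuli and $\phi|_\Gamma=0$, which is false. This proves (1). A component of $M\cut S$ with $R_+$ or $R_-$ empty has Euler characteristic zero by acyclicity, so it is bounded by annuli. But the remaining annuli of $S$ meet both $R_+$ and $R_-$. This proves (2). We also get $b_1(S)\leqslant2(4k+2)w+k\leqslant13kw$.

\step{3}{The cocycle.}
We use rational coefficients. The $\Q[t^{\pm1}]$-module $H^1_c(\Gamma_\infty)$ has rank at least $k$, and $t-1$ has a one-dimensional kernel on it. So the classes $\bar\xi$ fill a subspace of $H^1(\Gamma)$ of dimension at least $k+1$.

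The obstruction to extending $\xi$ to $M_\infty$ lies in $H^2_c(B_\infty,\partial B_\infty)$, which is a sum of modules $\Q[t^{\pm1}]/(t^{m_i}-1)$ with $m_i\geqslant1$. It vanishes at $t=1$, because $\bar\xi$ extends by the retraction. So $(1+t+\dots+t^{m-1})\xi$ extends for $m=\prod m_i$. Hence any generating set of $H^1_c(M_\infty)$ has at least $k$ members with $\bar\xi|_\Gamma\notin\Q\,\phi|_\Gamma$.

Now consider the Mayer--Vietoris sequence
\[ H^0(S)[t^{\pm1}]\to H^1_c(M_\infty)\to H^1(M\cut S)[t^{\pm1}]\to H^1(S)[t^{\pm1}].\]
The last map is a linear pencil. By Kronecker's normal form its kernel has a basis whose degrees sum to at most $b_1(S)$. Lifts of this basis and the classes of the components of $S$, which we give degree zero, generate $H^1_c(M_\infty)$. So one of the $k$ members has degree at most $13w$. This proves (3).
\end{proof}

We call $Y=Y_{w,0}\subset\{0\leqslant u\leqslant w\}$ the \emph{thick fiber}. It gives a formula like the one for a mapping torus. Put $Y'=Y_{w+j,0}$, which contains $Y$ and $t^jY$. Let $\mathbb E$ be a local system on $Y'$ for which both inclusions are isomorphisms on homology, concentrated in degree one. Let $\Psi\colon H_1(t^jY)\to H_1(Y)$ be the resulting \emph{transport}, and let $U$ identify $\mathbb E|_Y$ with $\mathbb E|_{t^jY}$. Take the sum of the restrictions of $\mathbb E$ to the $j$ slabs of $Y'\setminus Y$, glue each to the next, and close up with $U$. This is a local system $\mathcal L$ on $M$, and there is an exact sequence
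\[ 0\to C_*(Y;\mathbb E)\xrightarrow{1-U}C_*(Y';\mathbb E)\to C_*(M;\mathcal L)\to0.\]
Comparing with the inclusion $Y\subset Y'$ we get, for Reidemeister torsions,
\begin{equation}\label{eq:gluing}
\operatorname{tor}(M;\mathcal L)=\pm\operatorname{tor}(Y',Y;\mathbb E)\cdot\det(1-\Psi U).
\end{equation}
The same proof applies to a direct sum of local systems with different lengths $j$, where $U$ may mix the summands.

\section{A commutator of large rank}\label{sec:transport}

Let $M$ be standard. We choose a primitive class on $\Gamma$ near which the function $w$ is linear, and we apply Proposition~\ref{prop:fibers}. By Proposition~\ref{prop:irreducible} the space $\VV=\VV_\phi$, of dimension $w$, has no proper non-zero $t$-invariant subspace. The deck transformation acts $\DD(G)$-linearly on
\[ V=H_1(M_\infty;\DD(G))=\DD(G)\otimes_{\DD(K)}\VV,\]
and we call this map $T$. We identify subspaces $A\subset\VV$ with their spans in $V$, so that $TA=tA$.

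\subsection{Averaging translates}

\begin{lemma}\label{lem:average}\mbox{}
\begin{enumerate}
\item If $\Omega\ne0$ is an endomorphism of $\VV$, then some rational combination of the $t^i\Omega t^{-i}$ with $0\leqslant i<2w$ has rank at least $w/4$.
\item Inequality \eqref{eq:balanced} holds for all subspaces $L\subset\VV^q$ and $I\subset V$, with $d=w$, $n=2w$ and $T_j=T^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\subset\VV$ put $F^0_m=\VV$, put $F^l_0=0$ for $l\geqslant1$, and set
\[ F^l_{m+1}=tF^l_m+(A\cap tF^{l-1}_m).\]
The chain $F^1_m\supset\dots\supset F^m_m$ arises from $A,tA,\dots,t^{m-1}A$ by repeatedly replacing two subspaces by their sum and their intersection. So its total dimension is $m\dim A$. By induction $F^l_{m+1}\supset F^l_m+tF^l_m$. Hence every member other than $0$ and $\VV$ grows strictly when $m$ increases. The total growth is $\dim A$, so there are at most $\dim A$ such members. We write $F^l(A)$ for the chain with $m=2w$.

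(1) Take a combination of maximal rank $r$, with kernel $A$ and image $A'$. By maximality each $t^i\Omega t^{-i}$ maps $A$ to $A'$. We form the chains with $t^{-1}$ in place of $t$. Then $\Omega F^l(A)\subset F^l(A')$. If both spaces are $0$ or $\VV$, then $\dim F^l(A)\leqslant\dim F^l(A')$, as $\Omega\ne0$. There are at most $\dim A+\dim A'=w$ other indices. So $2w(w-2r)\leqslant w^2$, that is $r\geqslant w/4$.

(2) Fix $I$ and put $f(A)=\dim(A\cap I)-\dim A\dim I/w$ for $A\subset\VV$. This function is supermodular and vanishes at $0$ and $\VV$. If $A$ maximizes it, then
\[ 2w\,f(A)-\sum_{j=1}^{2w}\delta(T^j,I)\leqslant\sum_{j=1}^{2w}f(t^jA)\leqslant\sum_lf\bigl(F^l(tA)\bigr)\leqslant w\,f(A).\]
This is the case $q=1$. For general $q$, filter $\VV^q$ by its coordinates and apply this case to the graded pieces of $L$.
\end{proof}

\subsection{Twisted transport}
Put $\xi_i=t^i\xi$. We twist the coefficients on $M_\infty$ by $\prod z_i^{\xi_i}$, for finitely many central variables $z_i$. The rule $g\mapsto\prod z_i^{\xi_i(g)}g$ extends to an embedding $\sigma_z\colon\DD(K)\to\DD(K)(z)$. So every translate of $Y$ still carries all the homology. Transport from a translate above the supports to one below them gives an automorphism $\Phi(z)$ of $\VV(z)$, independent of the translates. It has the following properties.
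\begin{enumerate}
\item[(a)] We have $\Phi(1)=1$, and conjugation by $t$ shifts the variables.
\item[(b)] If $j-i\geqslant16w$, then $\Phi(z_i,z_j)=\Phi(z_i)\Phi(z_j)$.
\item[(c)] In suitable bases of source and target, $\Phi(z)$ is a monomial times $\sigma_z$ of a fixed matrix.
\end{enumerate}
For (b), a translate of $Y$ fits between the two supports. For (c), take the two thick fibers inside connected subcomplexes on which the cocycles vanish. Then use bases defined over the skew fields of the images of their fundamental groups.

Write $\partial_i=z_i\,\partial/\partial z_i$. Let $D_j$ and $\Omega_{ij}$ be the values at $z=1$ of $\Phi^{-1}\partial_j\Phi$ and of $\partial_i(\Phi^{-1}\partial_j\Phi)$. Then
\begin{equation}\label{eq:flat}
\Omega_{ij}-\Omega_{ji}+[D_i,D_j]=0.
\end{equation}
By (b) we have $\Omega_{ij}=0$ for $j-i\geqslant16w$. By (c), if $\Omega_{ij}=0$, then $\partial_i(\Phi^{-1}\partial_j\Phi)$ vanishes identically.

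\begin{lemma}\label{lem:nonzero}
There are $i,j$ with $j-i\geqslant-w$ and $\Omega_{ij}\ne0$.
\end{lemma}

\begin{proof}
Suppose not. Then $D_0,\dots,D_w$ commute by \eqref{eq:flat}. The equation $\partial_j\Phi=\Phi D_j$ has the invertible rational solution $\Phi(z_j)$, so $D_j$ is diagonalizable with integer eigenvalues. Hence the increasing algebras $\Q[D_0,\dots,D_j]$, $0\leqslant j\leqslant w$, are products of at most $w$ copies of $\Q$. Two consecutive ones agree, and then $t$ normalizes this algebra. So all $D_i$ commute, and $D_{i+m}=D_i$ for some $m\geqslant1$. By \eqref{eq:flat} all $\Omega_{ij}$ vanish, so $\Phi(z)=\prod z_i^{D_i}$. By irreducibility $D_1+\dots+D_m$ is an integer scalar $c$.

Let $T(z)$ be the deck transformation on homology with coefficients $\DD(G)(z)$ twisted by $z^{\bar\xi}$. Set $\mu m$ consecutive variables equal to $z$. Away from the two ends of this run the cocycle equals $\bar\xi$. Factoring the transport through thick fibers there, we get for all large $\mu$
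\[ z^{c\mu}T^{\mu m}=g_1\,T(z)^{\mu m}g_2,\]
with $g_1,g_2$ independent of $\mu$. So $T(z)^m$ is conjugate to $z^cT^m$.

We apply \eqref{eq:gluing} with $j=m$ and take widths. There is an $a_0\in\frac1m\Z$ such that
\[ w(\bar\xi+a\phi)=\lambda+|a-a_0|\,w\quad\text{for all }a\in\tfrac1m\Z,\]
where $\lambda$ is the width of the torsion of one slab. The function $w$ is even and linear near $\phi$, so $w(\bar\xi+a\phi)+w(\bar\xi-a\phi)=2aw$ for large $a$. Thus $\lambda=0$ and $w(\bar\xi+a_0\phi)=0$. This class is non-zero on $\Gamma$, in contradiction to Proposition~\ref{prop:fibers}(1).
\end{proof}

For $p\geqslant1$ we reduce $\xi_1,\dots,\xi_{18w}$ modulo $p$ and twist by the regular representation of $(\Z/p)^{18w}$, of rank $q=p^{18w}$. Transport gives an automorphism $\Phi_p$ of $\VV\otimes\Q^q$.

\begin{proposition}\label{prop:rank}
For some $p$ there are coordinate projections $\Pi,\Pi'$ of $\Q^q$ such that the commutator $[\Pi,\Phi_p^{-1}\Pi'\Phi_p]$ has rank at least $wq/16$.
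\end{proposition}

\begin{proof}
Let $l$ be the largest value of $j-i$ with $\Omega_{ij}\ne0$. Then $-w\leqslant l\leqslant16w$. Consider $\sum x_iy_j\Omega_{ij}$ with $1\leqslant i,j\leqslant18w$, and substitute $x_i=c_is^{-i}$ and $y_j=s^j$. The top coefficient in $s$ is $\sum c_i\Omega_{i,i+l}$, a combination of at least $2w$ consecutive conjugates of one non-zero map. So by Lemma~\ref{lem:average}(1) the sum has rank at least $w/4$ for suitable rational $x,y$.

This sum is the lowest term of the Taylor expansion at $(1,1)$ of
\[ W(\eta,\zeta)=\Phi(\eta)^{-1}\Phi(\zeta\eta)-\Phi(\zeta).\]
So $W$ has rank at least $w/4$ on a non-empty Zariski open set. Choose a torsion point $(\eta,\zeta)$ in this set, of order $p$.

Over $\overline\Q$ the map $\Phi_p$ is the direct sum of the $\Phi(z)$ with $z^p=1$. The diagonal matrices given by characters of $(\Z/p)^{18w}$ permute these summands by translation. For the two diagonal matrices $X,X'$ that correspond to $\eta,\zeta$, the commutator $[X,\Phi_p^{-1}X'\Phi_p]$ is a block permutation matrix. By (c) its blocks are $\pm\sigma_z(W(\eta,\zeta))$. So its rank is at least $wq/4$.

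It remains to replace $X$ and $X'$ by projections. By Lemma~\ref{lem:special}(2) we may compute these ranks over a commutative field. If a matrix depends linearly on $X$ and has generic rank $r$, then a non-zero $r\times r$ minor vanishes to order at least $r-r'$ where the rank is $r'$. A non-zero polynomial of degree $r$ has mean order of vanishing at most $r/2$ on $\{0,1\}^q$ \cite[Lemma~8]{DKSS}. So some projection keeps half of the rank. We apply this to $X$ and then to $X'$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{The gap for sutured manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:sutured}]
We show that $\kappa=e^{\epsilon_0/33}$ works.

\step{1}{Malnormal manifolds.}
By Proposition~\ref{prop:standard} we may assume that $M$ is standard. We use the notation of Section~\ref{sec:transport}. The cocycles $\xi_1,\dots,\xi_{18w}$ are supported between the thick fibers $t^{-w}Y$ and $t^{32w}Y$. So transport between these fibers, identified by the deck transformation, is $\Phi=\Phi_pT^{33w}$. As $T$ commutes with $\Pi$ and $\Pi'$, the commutator $Z=[\Pi,\Phi^{-1}\Pi'\Phi]$ is conjugate by $T^{33w}$ to the one in Proposition~\ref{prop:rank}. In particular its kernel and image are subspaces of $\VV^q$.

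Put $n=2w$ and $T_j=T^j$, and specialize to $E=E_\nu$ for large $\nu$. Then $H_1(Y;E)$ modulo torsion is a lattice of rank $d=w\dim E$. Assumption (1) of Proposition~\ref{prop:matrix} holds by Proposition~\ref{prop:rank}. Assumption (2) follows from Lemma~\ref{lem:average}(2) and Lemma~\ref{lem:special}(3), applied to $L$ and the graphs of the $T_j$.

Each of $\Phi$ and the $T_j$ is the transport through some $Y'$ of length at most $33w$, for an integral local system $\mathbb E$. The inclusions of the upper and the lower thick fiber give integral matrices $\alpha$ and $\beta$ on homology modulo torsion, and thus a fraction. By Proposition~\ref{prop:fibers}(2) each slab is given by a square integral matrix. Hence
\[ |\det\beta|\leqslant|H_1(Y',Y;\mathbb E)|=|\operatorname{tor}(Y',Y;\mathbb E)|.\]
So by \eqref{eq:gluing} the determinant in assumption (3) has modulus at most $|\det J_{E\otimes\rho}|$. Here $\rho$ is a unitary representation of $G$ of dimension at most $33w\cdot2nqm$.

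Given $\eta>0$, choose a polynomial $f$ with $f\geqslant\frac12\log$ on an interval that contains the spectrum of $J^*J$ in every unitary representation, and with $\tr_{\mathcal N(G)}f(J^*J)\leqslant\log\tau(M)+\eta$. By Lemma~\ref{lem:special}(1), for large $\nu$ and for \emph{all} unitary $\rho$, the normalized trace of $f(J^*J)$ on $E\otimes\rho$ equals its von Neumann trace. Therefore
\[ \log|\det J_{E\otimes\rho}|\leqslant\dim E\cdot\dim\rho\cdot(\log\tau(M)+\eta)\leqslant33(\log\tau(M)+\eta)\cdot2nqdm.\]
Proposition~\ref{prop:matrix} now gives $33(\log\tau(M)+\eta)\geqslant\epsilon_0$. So $\tau(M)\geqslant\kappa$.

\step{2}{Acylindrical manifolds.}
An acylindrical $M$ without toral sutures is malnormal. Otherwise we fill the toral sutures along longer and longer slopes and obtain sutured manifolds $M_i$. We apply hyperbolic Dehn surgery to the double. For large $i$ the double of $M_i$ is hyperbolic, $R_\pm$ is totally geodesic and the new cores have infinite order. Moreover each non-trivial element of $\pi_1M$ survives in $\pi_1M_i$ for large $i$.

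Let $J_i$ be the image of $J$ over $\Z[\pi_1M_i]$. The spectral measures of $J_i^*J_i$ converge weakly to that of $J^*J$. Hence $\dim\ker J_i\to0$, and these dimensions are integers. So $J_i$ is injective for large $i$, and $\limsup\det J_i\leqslant\det J$. The added solid tori are $L^2$-acyclic with torsion $1$. By Lemma~\ref{lem:taut} the manifold $M_i$ is taut, hence malnormal, and $\tau(M_i)=\det J_i$. By Step~1, $\tau(M)\geqslant\limsup\tau(M_i)\geqslant\kappa$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}(1) we may assume that $N$ is hyperbolic and $\phi\ne0$, so that $A(N,\phi)=1$. By Theorem~\ref{thm:known}(2) and multiplicativity, $C(N,\phi)$ is the product of the numbers $\tau(\Gamma)$ over the gut components $\Gamma$ of $N\cut\Sigma$. Every incompressible torus in $N\cut\Sigma$ is parallel to a toral suture. A component with $\chi(\Gamma)=0$ is therefore a solid torus or a thickened torus, and it has $\tau(\Gamma)=1$. The other $h(N,\phi)$ components are acylindrical by Lemma~\ref{lem:guts}. By Theorem~\ref{thm:sutured} each of them contributes a factor of at least $\kappa$.
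\end{proof}

\section{Examples from chain links}\label{sec:examples}

Let $n\geqslant3$. Duan \cite{Duan2} shows that the complement of a minimal genus Seifert surface of the $n$-chain link is a handlebody whose universal $L^2$-torsion is $1+y_1+\dots+y_{n-1}$, for free generators $y_i$. The Newton polytope is a unimodular simplex of dimension $n-1$. It is not a non-trivial sum of lattice polytopes, so it comes from a single gut component. This component is a handlebody of genus at least $n-1$. We draw three conclusions.
\begin{enumerate}
\item The case $n=3$ of Theorem~\ref{thm:known}(3) shows that $\kappa\leqslant2/\sqrt3$.
\item Passing to the $m$-fold cyclic cover dual to $\phi$ multiplies both $h(N,\phi)$ and $\log C(N,\phi)$ by $m$. So the exponent in Theorem~\ref{thm:main} cannot grow faster than linearly in $h(N,\phi)$.
\item For these links $\log C(N,\phi)\sim\frac12\log n$, while the guts have Euler characteristic at most $2-n$. So $h(N,\phi)$ cannot be replaced by minus the Euler characteristic of the guts. The most one can hope for is logarithmic growth of $\log\tau$, as in Conjecture~\ref{conj}.
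\end{enumerate}

\end{document}
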